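\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\Hc{\mathcal{H}}
\def\OFF{\mathrm{OFF}}
\def\ALG{\mathrm{ALG}}

\begin{document}

\title{Improved Bounds for Weighted Online Matching with Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vertices of an edge-weighted graph arrive one per period, and each can be matched only during the next $d$ periods. For adversarial arrivals, Ashlagi et al.\ placed the best competitive ratio between $1/4$ and $1/2$. Recent work on matching with free disposal implies a ratio of $0.3$.

We prove that there is a randomized algorithm with ratio $(1-1/e)/2>0.316$, and that no algorithm has ratio above $2/5$ once $d\ge3$. For fractional matchings we obtain $1/(4\ln2)>0.360$. Both algorithms come from a minimax argument, and we do not claim that they are efficient.

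For random arrivals, we raise the asymptotic guarantee of the batching algorithm from $0.279$ to $1/e>0.367$, without computer assistance.
\end{abstract}

\section{Introduction}

A ride-sharing platform can hold a request for a short time while it looks for a second passenger. When that time runs out, it must either use one of the passengers who are waiting or give up on pooling the ride. Using a waiting passenger has a cost, because a better partner for her may be about to arrive.

Ashlagi, Burq, Dutta, Jaillet, Saberi and Sholley \cite{ABDJSS} model this trade-off by an edge-weighted graph whose vertices arrive one at a time and stay for $d$ periods. For adversarial arrivals they give a $1/4$-competitive algorithm, Postponed Greedy, and show that $1/2$ cannot be exceeded. For random arrivals they show that batching is asymptotically $0.279$-competitive. This paper improves all three bounds.

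\subsection*{Contributions}

Our main result concerns the \textbf{adversarial order}: there is a randomized $(1-1/e)/2$-competitive algorithm for arbitrary graphs and every $d$ (Theorem~\ref{th:main}).

As in Postponed Greedy, each vertex is split into a seller and a buyer, at the cost of a factor $2$. The new step is a $(1-1/e)$-competitive algorithm for the resulting bipartite problem. By the minimax principle we may assume that the input has a known, arbitrarily correlated distribution. Each buyer announces on arrival how much of the match value she will keep, and these announcements are drawn from a Nash equilibrium. We then turn the equilibrium payoffs into a dual solution of the offline problem. The tool is a way of enlarging all events of a filtered probability space at once while preserving inclusions (Lemma~\ref{lem:deficit}).

We also show that the ratio $1/2$ is not attainable. For $d\ge3$, not even a fractional algorithm can exceed $2/5$ (Theorem~\ref{th:hard}). For fractional algorithms this bound is within $0.04$ of the truth, since we obtain the ratio $1/(4\ln2)$ (Theorem~\ref{th:frac}).

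For the \textbf{random order}, we show that batching is asymptotically $1/e$-competitive (Theorem~\ref{th:batch}). The proof uses a recurrence for the value of a random batch as a function of its size.

We do not determine the optimal ratio in any of these settings.

\subsection*{Related literature}

The closest work is \cite{ABDJSS}. We use its reduction to a bipartite graph, and our hard instance is a chain of copies of its four-vertex example for the bipartite problem.

That reduction turns any $c$-competitive algorithm for edge-weighted bipartite matching with free disposal into a $c/2$-competitive algorithm for our problem. The value of $c$ has risen from $1/2$ \cite{FKMMP} through $0.5086$ \cite{FHTZ} and $0.5368$ \cite{BC} to the computer-assisted $0.6$ of Farhadi and Hajiaghayi \cite{FH}. The resulting $0.3$ is the best earlier guarantee that we know of. Since $c\le1-1/e$ \cite{KVV}, Theorem~\ref{th:main} reaches the most that this black-box route could give. It does not settle the free disposal problem, because our buyers need not be assigned on arrival.

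The bipartite problem is essentially Riedel's weighted request server matching \cite{Riedel}. It generalizes packet scheduling with deadlines, where all edges of a buyer have the same weight and the ratio $1-1/e$ was already known \cite{CCFJST}. Unweighted matching with arbitrary deadlines is studied in \cite{HKTWZZ}.

Several of our tools are borrowed. Kesselheim, Molinaro, Patton and Singla \cite{KMPS} obtain fractional online algorithms by combining Yao's principle \cite{Yao} with martingale maximal inequalities. We follow this general plan, but use equilibrium prices and dual variables where they use the posterior of the offline optimum. The comparison of two runs in Lemma~\ref{lem:tail} is the standard one from the analysis of Ranking \cite{DJK}, whose interpretation through prices appears in \cite{EFFS}. The integral that produces $1-1/e$ is familiar from the analysis of first-price auctions \cite{ST}.

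\section{Model}

The deadline $d\ge1$ is known. The input is a graph $G$ on $n$ vertices with weights $v_{ij}\ge0$. We number the vertices in order of arrival. Vertices $i<j$ can be matched only if $j\le i+d$, and we call such a pair an \emph{edge}. In period $t$, vertex $t$ arrives and reveals the weights of its edges to earlier vertices. Then vertex $t-d$ becomes \textbf{critical}, which is the last chance to match it. We may assume that the decision on an edge $(i,j)$ with $i<j$ is announced in period $i+d$. The algorithm need not know $n$: we regard every input as followed by vertices whose weights are all zero.

Let $\OFF$ be the maximum weight of a matching of edges, and $\ALG$ the weight collected online. In the adversarial order the input is fixed in advance, and an algorithm is \emph{$c$-competitive} if $\E[\ALG]\ge c\cdot\OFF$ on every input. In the random order the vertices of a fixed graph arrive in a uniformly random order, and both sides are averaged over this order.

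A \textbf{fractional} algorithm fixes numbers $x_{ij}\ge0$, for $i<j\le i+d$, in period $i+d$. The numbers on the edges at each vertex must sum to at most $1$, and the reward is $\sum v_{ij}x_{ij}$. The edge probabilities of a randomized algorithm form a fractional algorithm with the same expected reward. We write $x^+=\max(x,0)$.

\section{Adversarial arrival order}

We first solve a bipartite problem and then pass to arbitrary graphs. Fractional algorithms and the impossibility result follow.

\subsection{Bipartite constrained online graphs}

The \textbf{virtual graph} of \cite{ABDJSS} has a seller $s_i$ and a buyer $b_i$ for each vertex $i$. Each edge $(i,j)$ with $i<j$ gives an edge $(s_i,b_j)$ of weight $v_{ij}$. In period $i+d$, an online algorithm may match $s_i$ to an adjacent unmatched buyer. All weights at $b_j$ are known from period $j$ on, and the proof depends on this. In this subsection, $\ALG$ and $\OFF$ refer to the virtual graph.

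\begin{proposition}\label{prop:bip}
There is a randomized $(1-1/e)$-competitive algorithm for the virtual graph.
\end{proposition}

The proof has three steps: a reduction to known distributions, the choice of prices, and the construction of a dual solution. Throughout, $C=e/(e-1)$.

\subsubsection*{Reducing to a known distribution}

The following form of the minimax principle applies both to randomized algorithms on the virtual graph and to fractional algorithms on $G$.

\begin{lemma}\label{lem:minimax}
Suppose that for every finitely supported distribution on inputs and every $\epsilon>0$, some algorithm satisfies $\E[\ALG]\ge c\,\E[\OFF]-\epsilon$. Then there is a $c$-competitive algorithm.
\end{lemma}

\begin{proof}
Describe a randomized algorithm by listing, for each finite prefix of an input, the probability of each sequence of decisions on that prefix. Describe a fractional algorithm by listing its values $x_{ij}$ on each prefix. In both cases the valid lists are defined by linear constraints, each involving finitely many entries. They therefore form a convex compact subset of a product of copies of $[0,1]$. The expected reward on a fixed input is a continuous linear function on this set.

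For each input, consider the closed set of algorithms that collect at least $c\cdot\OFF$ on it in expectation. By the hypothesis and the minimax theorem, any finitely many of these sets have a common point. By compactness, all of them do.
\end{proof}

Fix a finitely supported distribution on inputs, all padded to the same length $n$. A \emph{history of length $j$} is a positive-probability event that specifies all weights revealed in periods $1,\dots,j$. These events generate a $\sigma$-algebra $\F_j$.

\subsubsection*{Equilibrium prices}

Consider the following online rule.

\begin{quote}
\textbf{Posted Prices.}
\begin{enumerate}
\item On arrival, buyer $b_j$ announces a price $\pi_j\ge0$. This is the part of the match value that she keeps.
\item In period $i+d$, seller $s_i$ finds the adjacent unmatched buyer $b_j$ with the largest $v_{ij}-\pi_j$, breaking ties by smallest index. They are matched if this quantity is positive.
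\end{enumerate}
\end{quote}

If $s_i$ is matched to $b_j$, put $y_i=v_{ij}-\pi_j$ and $z_j=\pi_j$. Put $y_i=0$ for unmatched sellers and $z_j=0$ for unmatched buyers. Then
\begin{equation}\label{eq:split}
\ALG=\sum_i y_i+\sum_j z_j .
\end{equation}

To choose the prices, fix $\epsilon>0$ and define a finite game. There is one player $(j,A)$ for each $j$ and each history $A$ of length $j$. This player selects the price that $b_j$ announces when $A$ occurs. The allowed prices are the multiples of $\epsilon$ in $[0,v_{\max}]$, where $v_{\max}$ is the largest weight in the support. The player's payoff is $\E[z_j\mid A]$.

Every finite game has a mixed Nash equilibrium \cite{Nash}. We draw the players' prices from such an equilibrium, independently of each other and of the input, and run Posted Prices. This is an online algorithm, because $b_j$ only needs to know the history of length $j$.

Let $D_j=\max_i\,(v_{ij}-y_i)^+$, where $s_i$ ranges over the neighbors of $b_j$. An empty maximum is $0$.

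\begin{lemma}\label{lem:tail}
For every history $A$ of length $j$ and every $r>\epsilon$,
\[
\P[D_j>r\mid A]\le\frac{\E[z_j\mid A]}{r-\epsilon}.
\]
\end{lemma}

\begin{proof}
Fix the input and all prices, and let $y_i'$ be the payoff of $s_i$ in the run from which $b_j$ is deleted. At every moment, each buyer who is available in that run is also available in the original run. Indeed, suppose this holds when $s_i$ becomes critical. If the buyer she takes in the original run is available in the other run, she takes that buyer there too, so the inclusion persists. It follows that $y_i\ge y_i'$ for all $i$.

Now change the price of $b_j$ to some $\pi<D_j$, where $D_j$ still refers to the original run. Some neighbor $s_i$ has $v_{ij}-\pi>y_i\ge y_i'$. Until $b_j$ is matched, the new run agrees with the run without her. So either she is matched before $s_i$ becomes critical, or $s_i$ takes her.

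Thus deviating to an allowed price $\pi$ gives player $(j,A)$ at least $\pi\,\P[D_j>\pi\mid A]$. In equilibrium this is at most $\E[z_j\mid A]$. For $r\le v_{\max}$, take the allowed price $\pi\in(r-\epsilon,r]$. For $r>v_{\max}$, the event $\{D_j>r\}$ is empty.
\end{proof}

\subsubsection*{Constructing a dual solution}

The next lemma assigns a random variable $\delta(E)$ to each event $E$. One may think of $1-\delta(E)$ as a fractional event that contains $E$ and is $C$ times as likely, where there is room. The enlargement is at least this large when seen from any intermediate time, and it respects inclusions.

\begin{lemma}\label{lem:deficit}
Let $\F_0\subseteq\dots\subseteq\F_N$ be a filtration of a finite probability space whose outcomes have positive probability. Suppose that $\F_0$ is trivial and $\F_N$ contains all events. There are random variables $\delta(E)\in[0,1]$ such that:
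\begin{itemize}
\item[(i)] if $E\subseteq E'$, then $\delta(E)\ge\delta(E')$ at every outcome;
\item[(ii)] $\E[\delta(E)\mid\F_t]\le(1-C\,\P[E\mid\F_t])^+$ for every $t$, with equality for $t=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p_t=\P[E\mid\F_t]$ and $h_t=(1-Cp_t)^+$. For $t<N$, define
\[
H_t=\E[h_{t+1}\mid\F_t],\qquad O_t=\E[(Cp_{t+1}-1)^+\mid\F_t].
\]
Since $p_t$ is a martingale, $H_t-O_t=1-Cp_t$. Put $\rho_t=(1-O_t/H_t)^+$ if $H_t>0$, and $\rho_t=0$ otherwise. Then $\rho_t$ is $\F_t$-measurable, lies in $[0,1]$, and satisfies $\rho_tH_t=h_t$. Set
\[
\delta(E)=\rho_0\rho_1\cdots\rho_{N-1}\,h_N .
\]
When $E$ grows, no $p_t$ decreases. Hence $h_N$ and the $H_t$ do not increase, and the $O_t$ do not decrease. So no factor of $\delta(E)$ increases, which proves (i). Backward induction using $\rho_tH_t=h_t$ gives $\E[\delta(E)\mid\F_t]=\rho_0\cdots\rho_{t-1}h_t$, which proves (ii).
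\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bip}]
Apply Lemma~\ref{lem:deficit} to the finite space that records the input and the prices of all players. Use the $\sigma$-algebras $\F_0,\dots,\F_n$ of the input histories, followed by the $\sigma$-algebra $\F_{n+1}$ of all events. For each seller define
\[
Y_i=\int_0^\infty\bigl(1-\delta(\{y_i\ge\theta\})\bigr)\,d\theta .
\]
For each buyer $b_j$ define, on each history $A$ of length $j$,
\[
Z_j=\int_0^\infty\delta\bigl(A\cap\{D_j\le r\}\bigr)\,dr .
\]

\emph{Feasibility.} Take an edge $(s_i,b_j)$ and a history $A$ of length $j$. On $A$ the weight $v_{ij}$ is a constant $v$, and $D_j\ge v-y_i$. For $0\le\theta\le v$ we therefore have
\[
A\cap\{D_j\le v-\theta\}\subseteq\{y_i\ge\theta\}.
\]
By (i), at every outcome in $A$,
\[
v-Y_i\le\int_0^v\delta(\{y_i\ge\theta\})\,d\theta
\le\int_0^v\delta\bigl(A\cap\{D_j\le v-\theta\}\bigr)\,d\theta\le Z_j .
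\]
So $Y_i+Z_j\ge v_{ij}$ on every edge. All these variables are nonnegative, and hence $\OFF\le\sum_iY_i+\sum_jZ_j$ at every outcome.

\emph{Sellers.} The equality in (ii) gives
\[
\E[Y_i]=\int_0^\infty\min\bigl(1,C\,\P[y_i\ge\theta]\bigr)\,d\theta\le C\,\E[y_i].
\]

\emph{Buyers.} Fix a history $A$ of length $j$, and let $z=\E[z_j\mid A]$. Apply (ii) with $t=j$, then Lemma~\ref{lem:tail}, and substitute $s=r-\epsilon$:
\begin{align*}
\E[Z_j\mid A]
&\le\int_0^\infty\bigl(1-C\,\P[D_j\le r\mid A]\bigr)^+dr\\
&\le\epsilon+\int_0^\infty\bigl(1-C(1-z/s)^+\bigr)^+ds\\
&=\epsilon+z+\int_z^{ez}\Bigl(1-C+\frac{Cz}{s}\Bigr)ds=\epsilon+Cz .
\end{align*}
The last line uses $C/(C-1)=e$ and $(C-1)(e-1)=1$.

Together with \eqref{eq:split}, these bounds give $\E[\OFF]\le C\,\E[\ALG]+n\epsilon$. Since $\epsilon$ is arbitrary, Lemma~\ref{lem:minimax} completes the proof.
\end{proof}

\subsection{Arbitrary graphs}

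\begin{theorem}\label{th:main}
For every $d$, there is a randomized $\frac12(1-1/e)$-competitive algorithm for arbitrary graphs in the adversarial order.
\end{theorem}

\begin{proof}
We use the alternation rule of Postponed Greedy \cite{ABDJSS}. Run the algorithm of Proposition~\ref{prop:bip} on the virtual graph. When vertex $i$ becomes critical, label it \emph{active} or \emph{passive} as follows. All sellers adjacent to $b_i$ have already been critical. If one of them, $s_h$, was matched to $b_i$, give $i$ the label opposite to that of $h$. Otherwise choose the label by a fresh fair coin. If $i$ is active and $s_i$ is matched to $b_j$, match $i$ with $j$ in $G$.

A vertex is matched to a later vertex only if it is active, and to an earlier vertex only if it is passive. Each of its copies has at most one partner, so the result is a matching. The virtual algorithm does not see the coins. Conditional on the virtual matching, each vertex is therefore active with probability $1/2$, and we collect half of the virtual weight in expectation. Finally, every matching of edges of $G$ gives a virtual matching of the same weight.
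\end{proof}

\begin{remark}
Lemma~\ref{lem:minimax} is an existence statement. If $n$ and a finite set of possible weights are given, an algorithm with the ratio of Theorem~\ref{th:main} can be found by solving a finite zero-sum game between deterministic algorithms and inputs. We do not have a polynomial-time construction.
\end{remark}

\subsection{Fractional matchings}

For fractional algorithms, linear programming duality can replace the equilibrium. It provides a martingale for each vertex, which carries more information than the tail bound of Lemma~\ref{lem:tail}.

\begin{theorem}\label{th:frac}
For every $d$, there is a $1/(4\ln2)$-competitive fractional algorithm for arbitrary graphs in the adversarial order.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:minimax} we may fix a finitely supported distribution on inputs. Put $\F_t=\F_n$ for $t>n$. The best fractional algorithm for this distribution solves a finite linear program: maximize $\E\sum v_{ij}x_{ij}$ over nonnegative $\F_{i+d}$-measurable variables $x_{ij}$, subject to the vertex constraints on every input. By duality, its value is $\sum_i\E[\lambda_i]$ for some nonnegative functions $\lambda_i$ of the input that satisfy
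\begin{equation}\label{eq:dual}
\E[\lambda_i+\lambda_j\mid\F_{i+d}]\ge v_{ij}\qquad(i<j\le i+d).
\end{equation}
We must show that $\E[\OFF]\le4\ln2\sum_i\E[\lambda_i]$.

We first make time continuous. Take a Brownian motion on $[0,n+d]$ with its usual filtration $(\Hc_t)$. For each integer $t$, use the increment over $[t-1,t]$ to draw the $t$-th arrival from its conditional distribution given the earlier ones. At integer times, conditioning a function of the input on $\Hc_t$ is then the same as conditioning on $\F_t$. Every martingale of the Brownian filtration has a continuous version \cite[Chapter~V]{RY}, and we use these versions.

Let $\mu_i(t)=\E[\lambda_i\mid\Hc_t]$ and $y_i=\mu_i(i+d)$. Put $P_{i,\theta}(t)=\P[y_i>\theta\mid\Hc_t]$, and define
\[
Y_i=\int_0^\infty\Bigl(2\max_tP_{i,\theta}(t)-1\Bigr)^+d\theta,
\qquad
Z_j=\max_{i:\;i<j\le i+d}(v_{ij}-Y_i)^+ .
\]
By the definition of $Z_j$, we have $\OFF\le\sum_i(Y_i+Z_i)$. It suffices to bound each of $\E[Y_i]$ and $\E[Z_i]$ by $2\ln2\;\E[\lambda_i]$.

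Doob's maximal inequality gives $\P[\max_tP_{i,\theta}(t)\ge u]\le\P[y_i>\theta]/u$. Hence
\[
\E[Y_i]\le\int_0^\infty2\int_{1/2}^1\frac{\P[y_i>\theta]}{u}\,du\,d\theta=2\ln2\;\E[\lambda_i].
\]

To bound $Z_j$, take an edge $(i,j)$ with $i<j$. By \eqref{eq:dual}, $(v_{ij}-y_i)^+\le\mu_j(i+d)$. Also $Y_i\ge y_i$, because $P_{i,\theta}(i+d)=1$ for $\theta<y_i$. Thus
\begin{equation}\label{eq:end}
v_{ij}-Y_i\le\mu_j(i+d).
\end{equation}
For $t\in[j,i+d]$ the weight $v_{ij}$ is $\Hc_t$-measurable, so
\begin{equation}\label{eq:during}
v_{ij}-Y_i\le2\int_0^{v_{ij}}\bigl(1-P_{i,\theta}(t)\bigr)\,d\theta
=2\,\E[(v_{ij}-y_i)^+\mid\Hc_t]\le2\mu_j(t).
\end{equation}
By continuity, this holds almost surely for all such $t$ at once.

Condition on $\Hc_j$ and write $\mu=\mu_j(j)$. By \eqref{eq:during}, $Z_j\le2\mu$. For $r\in(\mu,2\mu)$, stop $\mu_j$ when it first leaves $(r/2,r)$ after time $j$, or at time $n+d$ if it never does. The stopped value is at least $r/2$, by continuity. If $Z_j>r$, then \eqref{eq:end} and \eqref{eq:during} show that the stopped value is $r$. Optional stopping gives $\P[Z_j>r\mid\Hc_j]\le2\mu/r-1$. Therefore
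\[
\E[Z_j\mid\Hc_j]\le\mu+\int_\mu^{2\mu}\Bigl(\frac{2\mu}{r}-1\Bigr)dr=2\mu\ln2 ,
\]
and $\E[Z_j]\le2\ln2\;\E[\lambda_j]$.
\end{proof}

\subsection{Lower bounds}

The four-vertex example of \cite{ABDJSS} limits the bipartite problem to the ratio $4/5$. We chain copies of it at rapidly growing scales, so that a buyer of one copy is a seller of the next and must divide her capacity between the two roles.

\begin{theorem}\label{th:hard}
For $d\ge3$, no fractional algorithm, and hence no randomized algorithm, has a competitive ratio above $2/5$ in the adversarial order.
\end{theorem}

\begin{proof}
Fix an integer $K\ge1$ and a number $W>1$, and let $a_k=2+k(d-1)$. For $1\le k\le K$, \emph{stage $k$} consists of two edges:
\[
(a_{k-1}-1,\;a_k)\text{ of weight }W^k,
\qquad
(a_{k-1},\;a_k)\text{ of weight }2W^k .
\]
The input $I_k$ consists of stages $1,\dots,k$. The input $J_k$ is $I_k$ together with the edge $(a_{k-1},a_k+1)$ of weight $2W^k$. All other weights are zero. Then $\OFF(I_k)\ge2W^k$ and $\OFF(J_k)\ge3W^k$.

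Run a $c$-competitive fractional algorithm on $I_K$. Let $\alpha_k$ be its value on the lighter edge of stage $k$, and let $\beta_k\in[0,1]$ be its total value on both edges of that stage. Put $\beta_0=0$. The number $\alpha_k$ is fixed in period $a_k$, and $\beta_k$ is fixed in period $a_k+1$. On any of our inputs, the stages before $k$ contribute at most $\sum_{\ell<k}2W^\ell\le\eta W^k$, where $\eta=2/(W-1)$.

Since $d\ge3$, we have $a_{k+1}>a_k+1$. So $I_k$ agrees with $I_K$ through period $a_k+1$, and the guarantee on $I_k$ gives
\[
\alpha_k+2(\beta_k-\alpha_k)+\eta\ge2c .
\]
The input $J_k$ agrees with $I_K$ through period $a_k$, by which time $\alpha_k$ and $\beta_{k-1}$ are fixed. Both of its edges of weight $2W^k$ contain $a_{k-1}$, whose remaining capacity is at most $1-\beta_{k-1}$. Hence
\[
\alpha_k+2(1-\beta_{k-1})+\eta\ge3c .
\]
Adding the two inequalities yields $5c\le2+2(\beta_k-\beta_{k-1})+2\eta$. Averaging over $k$ gives $5c\le2+2/K+2\eta$. Now let $K$ and $W$ tend to infinity.
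\end{proof}

\section{Random arrival order}

The batching algorithm of \cite{ABDJSS} cuts the arrivals into consecutive groups of $d+1$ and takes a maximum-weight matching inside each group.

\begin{theorem}\label{th:batch}
For $n>d$, the competitive ratio of batching in the random order is at least
\[
\gamma_d\cdot\frac{n-d}{n+d(d+1)},
\qquad\text{where}\qquad
\gamma_d=\frac{1+d\,(1-1/d)^{d+1}}{d+1}>\frac1e .
\]
\end{theorem}

We first bound the offline optimum by the values of short blocks of arrivals and the gains from adding one vertex to a block. We then apply this bound for every block length up to $d$.

\subsubsection*{Bounding the optimum by blocks}

For a vertex set $B$, let $m(B)$ be the maximum weight of a matching of $G$ inside $B$, ignoring deadlines. We write $B+w$ and $B-u$ for the addition and removal of a vertex.

\begin{lemma}\label{lem:remove}
For all $R\subseteq B$,
\[
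m(B\setminus R)+\frac12\sum_{u\in R}\bigl(m(B)-m(B-u)\bigr)\le m(B).
\]
\end{lemma}

\begin{proof}
Let $M$ and $M'$ be optimal matchings of $B$ and $B\setminus R$. For each component $Q$ of their symmetric difference, let $g_Q$ be the weight lost by $M$ when its edges in $Q$ are exchanged for those of $M'$. Then $g_Q\ge0$ and $\sum_Qg_Q=m(B)-m(B\setminus R)$.

If $u\in R$ is not covered by $M$, then $m(B)=m(B-u)$. Otherwise $u$ is an end of a path $Q$. The exchange on $Q$ uncovers $u$, so $m(B)-m(B-u)\le g_Q$. Each path has two ends, and the lemma follows.
\end{proof}

Partition the arrivals into blocks of consecutive vertices. For a block $B$, let $\partial B$ be the set of vertices outside $B$ that arrive within $d$ periods of a vertex of $B$. Thus $|\partial B|\le2d$.

\begin{proposition}\label{prop:blocks}
For every arrival order and every such partition,
\[
\OFF\le\sum_B\Bigl(m(B)+\frac12\sum_{w\in\partial B}\bigl(m(B+w)-m(B)\bigr)\Bigr).
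\]
\end{proposition}

\begin{proof}
Take an optimal offline matching. Charge each of its edges inside a block to that block, and split each edge between two blocks equally between them.

Fix a block $B$, and let $R$ be the set of its vertices that are matched outside $B$. The edges inside $B$ weigh at most $m(B\setminus R)$. If $u\in R$ is matched to $w$, then $w\in\partial B$ and
\[
v_{uw}\le m(B+w)-m(B-u)=\bigl(m(B)-m(B-u)\bigr)+\bigl(m(B+w)-m(B)\bigr).
\]
Different vertices $u$ have different partners $w$, and $m(B+w)\ge m(B)$ for every $w$. By Lemma~\ref{lem:remove}, the charge to $B$ is at most its term in the sum.
\end{proof}

\subsubsection*{A recurrence in the block length}

\begin{proof}[Proof of Theorem~\ref{th:batch}]
Let $f(k)$ be the expectation of $m(B)$ over a uniformly random set $B$ of $k$ vertices. The function $f$ is nondecreasing and $f(1)=0$.

Fix $k\in\{1,\dots,d\}$. Use blocks of length $k$, with possibly one shorter block at the end. In a random order, the vertices at any fixed set of positions form a uniformly random set. The term of a full block in Proposition~\ref{prop:blocks} therefore has expectation at most
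\[
f(k)+d\bigl(f(k+1)-f(k)\bigr)=d\,f(k+1)-(d-1)f(k).
\]
The same formula, with its own length in place of $k$, bounds the term of the shorter block by $d\,f(d+1)$. There are at most $n/k$ full blocks. With $\omega=(\E[\OFF]-d\,f(d+1))/n$ and $q=1-1/d$, we obtain
\[
f(k+1)\ge q\,f(k)+\frac{k}{d}\,\omega\qquad(1\le k\le d).
\]
The sequence $g(k)=k-d+dq^k$ satisfies $g(1)=0$ and $g(k+1)=q\,g(k)+k/d$. By induction, $f(d+1)\ge\omega\,g(d+1)=\omega\,(d+1)\gamma_d$. Since $\gamma_d\le1$, this gives
\[
\E[\OFF]\le\frac{n+d(d+1)}{(d+1)\gamma_d}\,f(d+1).
\]
Batching has at least $(n-d)/(d+1)$ full batches, each of expected value $f(d+1)$. This proves the stated ratio.

It remains to check that $\gamma_d>1/e$. We have $\gamma_1=1/2$. For $d\ge2$,
\[
(d-1)\ln q=-1+\sum_{\ell\ge1}\frac{1}{\ell(\ell+1)d^{\ell}}\ge-1+\frac1{2d}.
\]
Hence $dq^{d+1}\ge dq^2\bigl(1+\frac1{2d}\bigr)/e\ge(d-\frac32)/e$. As $e>5/2$, we get $1+dq^{d+1}>(d+1)/e$.
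\end{proof}

\section{Conclusion}

For adversarial arrivals and $d\ge3$, the best competitive ratio lies between $(1-1/e)/2$ and $2/5$. For fractional algorithms it lies between $1/(4\ln2)$ and $2/5$. The exact values remain open, as does the question of whether they coincide. It would also be useful to have an explicit, efficient pricing rule with the guarantee of Proposition~\ref{prop:bip}.

For random arrivals, the asymptotic ratio of batching is at least $1/e$. A graph with a single positive weight shows that it is at most $1/2$. We expect $1/2$ to be the true value for every $d$, but Theorem~\ref{th:batch} reaches it only for $d=1$.

\end{document}
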